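\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\catc}{\mathbb{C}}
\newcommand{\cate}{\mathbb{E}}
\newcommand{\intv}{\mathbb{I}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Equiv}{\operatorname{Equiv}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\pows}{\mathcal{P}_{\mathrm{s}}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\pca}{\mathcal{A}}
\newcommand{\rt}{\mathbf{RT}}
\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\inacc}{\mathbf{Inacc}}
\newcommand{\wlem}{\mathbf{WLEM}}

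\title[When Path Types Can Be Identity Types]
  {When Path Types Can Be Identity Types in
  Presheaf Models of Univalent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Swan proved that path types cannot be identity types in Orton-Pitts
  style models in presheaf assemblies over the two Kleene algebras,
  given a connected interval and a univalent universe with natural
  numbers and propositional truncation.

  We prove this for every non trivial partial combinatory algebra,
  every interval and every univalent universe. More generally, if path
  types are identity types in a presheaf model with a pointwise
  $\neg\neg$-separated univalent universe, then weak excluded middle
  holds in the base category. Over a topos with natural numbers, weak
  excluded middle is equivalent to the existence of such a model.

  We then show that the obstruction disappears when the universe need
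  not be separated. Without excluded middle or choice we construct a
  universe with realignment for all monomorphisms. This gives cubical
  models with univalent universes and propositional truncation in which
  path types are identity types, both in intuitionistic set theory with
  inaccessible sets and, given inaccessible cardinals, over every
  realizability topos.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A cubical model of type theory has an interval $\intv$, and so it has an
obvious candidate for the identity type of $X$, namely the path type
$X^\intv$. For this candidate to support the $J$ eliminator with its
strict computation rule, the inclusion of constant paths
$r^X \colon X \to X^\intv$ has to be a cofibration. The constructive
models of \cite{bch,cchm} do not provide this, and their identity types
are built separately, following \cite{swanawfs}. Classically one can
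simply declare every monomorphism to be a cofibration. Constructively
this causes trouble with the universe. The usual proofs of univalence
need a property known as \emph{realignment} or \emph{strictness}, and
for the standard universes it is available constructively along
pointwise decidable monomorphisms \cite[Theorem 8.4]{op}, but not along
arbitrary ones.

Swan \cite{swan} showed that the trouble is real. His main theorem
\cite[Theorem 5.3]{swan} concerns presheaf assemblies, such as the
cubical assemblies of \cite{uemura}, over Kleene's algebras
$\mathcal{K}_1$ and $\mathcal{K}_2$. It says, in a classical metatheory,
that path types are not identity types if the interval is connected and
there is a univalent universe that contains $\nat$ and is closed under
propositional truncation. The proof derives the lesser limited principle
of omniscience. He also obtained negative results over $\izf$ and over
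realizability toposes for particular universes
\cite[Theorems 5.4 and 5.6]{swan}, leaving open whether some other
universe might work. Since then, Gratzer, Shulman and Sterling
\cite{gss} have constructed universes with realignment for all
monomorphisms in every Grothendieck topos. Their construction uses the
axiom of choice and cocompleteness, so it covers neither $\izf$ nor
realizability toposes. These are the closest results that we know of.

Our aim is to find out how far the obstruction extends. We prove three
things.
\begin{enumerate}
\item In presheaf assemblies over any non trivial pca, path types are
  never identity types if there is a univalent universe (theorem
  \ref{thm:assemblies}). Truncation, natural numbers, connectedness and
  the classical metatheory are all unnecessary.
\item For pointwise $\neg\neg$-separated universes, the exact
  obstruction is weak excluded middle (theorems \ref{thm:wlem} and
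  \ref{thm:exact}).
\item For general universes there is no obstruction. The conditions that
  Swan shows to be contradictory over assemblies can all be met in
  cubical sets in $\izf$ with inaccessible sets, and in cubical objects
  in any realizability topos, given an inaccessible cardinal above the
  size of the pca (theorem \ref{thm:models}).
\end{enumerate}
There are two main ideas. For the negative results we apply univalence
to the two automorphisms of the booleans, whereas Swan applies it to a
truncated disjunction. For the positive results we build a hierarchy of
sets in which every member carries a truth value as a tag, and members
tagged with $\top$ are ignored. To realign along a proposition $\varphi$
we add a member tagged with $\varphi$ itself.

\section{General Set Up}
\label{sec:setup}

We use the framework of \cite[Sections 2 and 4]{swan}, which derives
from \cite{gs,fvdb,op}. Let $\catc$ be a locally cartesian closed
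category with finite colimits and disjoint coproducts. It is equipped
with an interval $\delta_0, \delta_1 \colon 1 \to \intv$ and a class of
monomorphisms called \emph{cofibrations}.

\begin{definition}
  The \emph{trivial fibrations} are the maps with the right lifting
  property against cofibrations. The \emph{fibrations} are the maps with
  the right lifting property against the pushout products
  $\delta_k \mathbin{\hat\times} m$, for $k = 0, 1$ and $m$ a
  cofibration. The \emph{trivial cofibrations} are the maps with the
  left lifting property against fibrations.
\end{definition}

The following \emph{general conditions} are always in force.
\begin{enumerate}
\item Pullbacks and binary unions of cofibrations are cofibrations.
\item The maps $\delta_0$, $\delta_1$ and all maps $0 \to X$ are
  cofibrations.
\item The endpoints of $\intv$ are disjoint, and $\intv$ has
  connections.
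\item Each map is a cofibration followed by a trivial fibration.
\end{enumerate}
They imply that each $\delta_k \mathbin{\hat\times} m$ is a cofibration.
So trivial fibrations are fibrations, and by factoring $Z \to 1$ we can
embed any object $Z$ in a fibrant one.

\begin{definition}
  \emph{Path types are identity types} if the constant paths map
  $r^X \colon X \to X^\intv$ is a cofibration whenever $X$ is fibrant.
\end{definition}

For a map $X \to \Gamma$, write $P_\Gamma X$ for the object of paths in
$X$ that lie over constant paths in $\Gamma$. A fibration $X \to \Gamma$
is an \emph{hproposition} if $P_\Gamma X \to X \times_\Gamma X$ is a
trivial fibration.

For fibrations $X$ and $Y$ over the same base, $\Equiv(X, Y)$ is the
interpretation, using path types, of any of the standard types of
equivalences \cite[Chapter 4]{hott}. It is stable under pullback, it
projects to the function type, and every isomorphism lifts through this
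projection.

\begin{definition}
  Given $\El \colon \tilde U \to U$, the pullbacks of $\El$ are called
  \emph{$U$-small}. We call $U$ a \emph{univalent universe} if the
  following hold.
  \begin{enumerate}
  \item The $U$-small maps include the isomorphisms and are closed under
    composition, dependent products, fibrewise binary coproducts and
    mapping path spaces.
  \item $\El$ is a fibration and $U$ is fibrant.
  \item The projection
    $\pi_X \colon \Sigma_{X : U} \Sigma_{Y : U} \Equiv(X, Y) \to U$ is a
    trivial fibration.
  \end{enumerate}
  It is \emph{closed under propositional truncation} if each $U$-small
  map is a composite $g \circ \eta$, where $g$ is a $U$-small
  hproposition and $\eta$ has the left lifting property against all
  hpropositions.
\end{definition}

By a \emph{presheaf model over $\cate$} we mean such a structure in
which $\catc$ is the category of presheaves on an internal category of
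$\cate$ that has at least one object. Here $\cate$ is again locally
cartesian closed, with finite colimits and disjoint coproducts. We write
$\Delta \colon \cate \to \catc$ for the constant presheaf functor. A
presheaf $X$ is \emph{pointwise $\neg\neg$-separated} if, in the
internal logic of $\cate$, $\neg\neg(x = y)$ implies $x = y$ for all
objects $c$ and all $x, y \in X(c)$.

\section{Stable Monomorphisms are Cofibrations}

Swan shows that if path types are identity types and $\catc$ has exact
quotients, then all monomorphisms are cofibrations
\cite[Theorem 3.2]{swan}. Assemblies do not have exact quotients.
However, his construction still works up to double negation.

\begin{lemma}
  \label{lem:stable}
  Suppose that path types are identity types. Then every subobject
  $A \rightarrowtail B$ with $A = \neg\neg A$ is a cofibration.
\end{lemma}

\begin{proof}
  Form the following pushout in $\catc/B$.
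  \[
    \xymatrix{ A \times \intv \ar[r] \ar[d] & A \ar[d] \\
      B \times \intv \ar[r]_-q & Z }
  \]
  Embed $Z$ in a fibrant object $X$, and transpose
  $B \times \intv \to Z \rightarrowtail X$ to a map $B \to X^\intv$. The
  pullback of $r^X$ along this map is a cofibration
  $A' \rightarrowtail B$. In the internal logic,
  \[
    A' = \{ b \in B \mid \forall i \in \intv,\ q(b, i) = q(b, 0) \}.
  \]
  Since the square commutes, $A \subseteq A'$.

  Pullback along $\neg A \rightarrowtail B$ has a right adjoint, so it
  preserves the pushout. It turns the top map into an isomorphism of
  initial objects. Hence $q$ is an isomorphism over $\neg A$, and any
  $b \in A' \cap \neg A$ would satisfy $(b, 1) = (b, 0)$. As the
  endpoints are disjoint, $A' \subseteq \neg\neg A = A$.
\end{proof}

\section{Disjoint Cofibrations and Univalent Universes}

The next lemma takes the place of \cite[Lemma 4.10]{swan}. We extend a
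family of equivalences whose codomain cannot change, and then read off a
boolean by applying the extension. Recovering data in this way is in the
spirit of Kraus's argument in \cite[Section 8.4]{keca}. Note that $B$ is
not required to be small, discrete or fibrant.

\begin{lemma}
  \label{lem:separate}
  Let $U$ be a univalent universe and let $A_0, A_1 \rightarrowtail B$
  be disjoint cofibrations. Suppose that any two maps $B \to U$ that
  agree on $A_0 \cup A_1$ are equal. Then there is a map
  $h \colon B \to 2$ that is $0$ on $A_0$ and $1$ on $A_1$.
\end{lemma}

\begin{proof}
  The object $2 = 1 + 1$ is $U$-small. Let $t \colon 1 \to U$ classify
  it. The identity and the transposition of $2$ are isomorphisms, so
  they give points $e_0, e_1 \colon 1 \to \Equiv(2, 2)$. The function
  underlying $e_k$ sends $0$ to $k$.

  Since $A_0$ and $A_1$ are disjoint, their union is their coproduct. We
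  can therefore define $\alpha$ below to be constantly $(t, t, e_k)$ on
  $A_k$.
  \[
    \xymatrix@C=4em{
      A_0 \cup A_1 \ar[r]^-\alpha \ar[d] &
        \Sigma_{X : U} \Sigma_{Y : U} \Equiv(X, Y) \ar[d]^{\pi_X} \\
      B \ar[r]_{t \circ !} \ar@{.>}[ur]|j & U }
  \]
  The left map is a cofibration, so there is a filler $j$. The maps
  $\pi_Y \circ j$ and $t \circ {!}$ agree on $A_0 \cup A_1$, so they are
  equal. Thus $j$ factors through the fibre over $(t, t)$, which is
  $\Equiv(2, 2)$. Let $h(b)$ be the value at $0$ of the function
  underlying $j(b)$.
\end{proof}

The last step is the familiar one showing that $2$ is injective only if
weak excluded middle holds; see e.g.\ \cite[Section 7]{dje}.

\begin{lemma}
  \label{lem:decide}
  Suppose that path types are identity types and $U$ is a univalent
  universe. Let $S$ be a subobject of $B$ such that any two maps
  $B \to U$ that agree on $\neg S \cup \neg\neg S$ are equal. Then
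  $\neg S \cup \neg\neg S = B$.
\end{lemma}

\begin{proof}
  The subobjects $\neg S$ and $\neg\neg S$ are disjoint, and they are
  cofibrations by lemma \ref{lem:stable}. Lemma \ref{lem:separate} gives
  $h \colon B \to 2$ that is $0$ on $\neg S$ and $1$ on $\neg\neg S$. If
  $h(b) = 0$ then $b \in \neg\neg\neg S = \neg S$. If $h(b) = 1$ then
  $b \in \neg\neg S$.
\end{proof}

\section{The Counterexamples}

A category satisfies \emph{weak excluded middle} ($\wlem$) if
$\neg S \cup \neg\neg S = Z$ for every subobject $S$ of every object
$Z$. The following strengthens \cite[Lemma 5.2]{swan}, which derives the
lesser limited principle of omniscience from more hypotheses.

\begin{theorem}
  \label{thm:wlem}
  Suppose that a presheaf model over $\cate$ has a pointwise
  $\neg\neg$-separated univalent universe $U$, and that path types are
  identity types. Then $\cate$ satisfies $\wlem$.
\end{theorem}

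\begin{proof}
  Let $S$ be a subobject of $Z$ in $\cate$. An element $z$ lies in
  $(\neg \Delta S)(c)$ exactly when none of its restrictions lies in
  $\Delta S$, that is, when $z \notin S$. So $\Delta$ preserves negation
  as well as unions, and
  \[
    \neg \Delta S \cup \neg\neg \Delta S
      = \Delta(\neg S \cup \neg\neg S).
  \]
  Suppose $f, g \colon \Delta Z \to U$ agree on this subobject. For
  every $z \in Z$ we have $\neg\neg(z \in \neg S \cup \neg\neg S)$.
  Hence $\neg\neg(f_c(z) = g_c(z))$ for all $c$, and so $f = g$. By
  lemma \ref{lem:decide}, $\Delta(\neg S \cup \neg\neg S) = \Delta Z$.
  Now evaluate at an object of the index category.
\end{proof}

We refer to \cite{vanoosten} for realizability. A pca is \emph{non
trivial} if it has two distinct elements.

\begin{theorem}
  \label{thm:assemblies}
  Let $\pca$ be any non trivial pca. If a presheaf model over the
  category of assemblies on $\pca$ has a univalent universe, then path
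  types are not identity types.
\end{theorem}

\begin{proof}
  We argue directly from lemma \ref{lem:decide}, so as to avoid excluded
  middle in the metatheory. Let $\nabla 2$ be the assembly on
  $\{0, 1\}$ in which every element of $\pca$ realizes both points, and
  let $S = \{0\}$. Then $\neg S \cup \neg\neg S$ is the canonical
  monomorphism $2 \to \nabla 2$. It is surjective on underlying sets, so
  maps out of $\Delta \nabla 2$ are determined by their restrictions to
  $\Delta 2$.

  Suppose that path types are identity types. As in the previous proof,
  lemma \ref{lem:decide} shows that $2 \to \nabla 2$ is invertible. A
  realizer for the inverse sends any given element of $\pca$ both to
  $\mathsf{true}$ and to $\mathsf{false}$. So for all $x, y \in \pca$ we
  have $x = \mathsf{true}\,x\,y = \mathsf{false}\,x\,y = y$, a
  contradiction.
\end{proof}

\begin{remark}
  Lemma \ref{lem:separate} also removes the truncation hypothesis from
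  the second half of \cite[Theorem 5.7]{swan}. Take a non trivial
  realizability topos with interval $\nabla 2$ and any class of
  cofibrations meeting the general conditions. The endpoints are
  disjoint cofibrations with $\neg\neg$-dense union, and every map
  $\nabla 2 \to 2$ is constant. So there is no $\neg\neg$-separated
  univalent universe.
\end{remark}

\section{Realignment without Excluded Middle}
\label{sec:realign}

We now turn to positive results. From here on $\cate$ is an elementary
topos with a natural number object. In this section we reason in its
internal logic and call its objects sets. A \emph{partial element} of
$X$ is a pair $(\varphi, u)$, where $\varphi \in \Omega$ and $u$ is an
element of $X$ defined when $\varphi$ holds. We write $q[S]$ for the
image of $S$ under a partial function $q$.

Our starting point is the following notion of a universe of sets. It
requires neither extensionality nor foundation.

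\begin{definition}
  Let $V$ be an object with a map $V \to \pow(V)$, written
  $v \mapsto M_v$. Call a set \emph{small} if it is the image of a
  partial function on some $M_v$, and write $\pows(X)$ for the set of
  small subsets of $X$. We call $V$ an \emph{inaccessible object} if the
  following hold internally.
  \begin{enumerate}
  \item[(V1)] $\nat$ is small, and so is each $\pow(M_v)$.
  \item[(V2)] Every subset of any $M_v$ is of the form $M_w$.
  \item[(V3)] Each set $\bigcup_{a \in M_v} M_a$ is of the form $M_w$.
  \item[(V4)] For all $v$ and all $R \subseteq V \times V$ there is $w$
    such that every $a \in M_v$ that is $R$-related to something is
    $R$-related to an element of $M_w$.
  \end{enumerate}
\end{definition}

Subsets, images and power sets of small sets are small. So are
singletons and unordered pairs, being images of $\nat$.

\begin{lemma}
  \label{lem:rtinacc}
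  Work in $\mathbf{ZFC}$. If $\pca$ is a pca and $\kappa > |\pca|$ is
  strongly inaccessible, then the realizability topos $\rt(\pca)$ has an
  inaccessible object.
\end{lemma}

\begin{proof}
  We use the standard description of $\rt(\pca)$ by its tripos
  \cite[Chapter 2]{vanoosten}. Subobjects of $\nabla K$ are given by
  functions $K \to \pow(\pca)$, and the power object of $\nabla K$ is a
  quotient of $\nabla(\pow(\pca)^K)$. Quantifiers over these objects are
  interpreted by intersections and unions of sets of realizers. So
  witnesses can be chosen arbitrarily, as long as the realizer does not
  depend on them.

  The \emph{support} of $\rho \colon \kappa \to \pow(\pca)$ is the set
  of $a$ with $\rho(a) \neq \emptyset$. There are $\kappa$ many $\rho$
  with support of size less than $\kappa$. Enumerate them as
  $(\rho_v)_{v < \kappa}$, and write $D_v$ for the support of $\rho_v$.
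  Put $V = \nabla \kappa$, and let $\rho_v(a)$ be the set of realizers
  of $a \in M_v$. For $D \subseteq \kappa$ with $|D| < \kappa$, let
  $w(D)$ be the index of the function that is $\pca$ on $D$ and empty
  elsewhere.

  For (V2), given $v$ and any $\rho$, take
  $\rho_w(a) = \rho_v(a) \wedge \rho(a)$. For (V3), take
  $\rho_w(b) = \bigcup_a (\rho_v(a) \wedge \rho_a(b))$, whose support
  has size less than $\kappa$ by regularity. In both cases the identity
  realizes the two inclusions.

  For (V4), let $R \colon \kappa \times \kappa \to \pow(\pca)$. For each
  $a \in D_v$ and each $r \in \bigcup_b R(a, b)$ choose one $b$ with
  $r \in R(a, b)$. The set $D$ of chosen elements has size less than
  $\kappa$, and we take $w(D)$. If $a \in D_v$ and $r$ realizes
  $\exists b\, R(a, b)$, then $\langle r, r \rangle$ realizes
  $\exists b \in M_{w(D)}\, R(a, b)$.

  For (V1), $\nat$ is the subobject of $V$ given by $n \mapsto \{\bar n\}$
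  for $n < \omega$. Next, enumerate the functions with support contained
  in $D_v$ as $(\tau_{v, b})_{b < \lambda_v}$, where
  $\lambda_v < \kappa$. Then
  $b \mapsto \{ a \in M_v \mid \tau_{v, b}(a) \}$ maps
  $M_{w(\lambda_v)}$ to $\pow(M_v)$. It is surjective, because the
  subset of $M_v$ defined by $\rho$ has the same realizers as the one
  defined by the restriction of $\rho$ to $D_v$.
\end{proof}

For the rest of the section we fix an inaccessible object $V$.

\begin{lemma}
  \label{lem:names}
  Let $q$ be a partial surjection from $V$ to $X$. Then
  $v \mapsto q[M_v]$ is a surjection $V \to \pows(X)$. Moreover, the
  union of a small set of small subsets of $X$ is small.
\end{lemma}

\begin{proof}
  Let $A \subseteq X$ be the image of a partial function $s$ on $M_v$.
  Applying (V4) to the relation $s(a) = q(b)$ gives $w$ with
  $A \subseteq q[M_w]$. By (V2), $\{ b \in M_w \mid q(b) \in A \}$ is
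  some $M_{w'}$, and $A = q[M_{w'}]$.

  Now apply this to the surjection $V \to \pows(X)$ just obtained. It
  shows that every small set of small subsets has the form
  $\{ q[M_a] \mid a \in M_v \}$. The union of this set is
  $q[\bigcup_{a \in M_v} M_a]$, which is small by (V3).
\end{proof}

We now come to the key construction. It is a variation on the
construction of a set theoretic universe as a quotient by bisimulation
\cite{aczel,jm}; what is added is the use of tags.

\begin{theorem}
  \label{thm:mix}
  There are a quotient $W$ of $V$, an injection
  $\iota \colon \pows(W) \to W$, and a function assigning to each
  partial element $(\varphi, u)$ of $W$ and each $w \in W$ an element
  $\mix(\varphi, u, w)$ of $W$, such that the following hold.
  \begin{enumerate}
  \item If $\varphi$ holds, then $\mix(\varphi, u, w) = u$.
  \item If $\mix(\varphi, u, w) = \mix(\varphi, u', w')$, then $\varphi$
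    holds or $w = w'$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By (V1), $V$ is inhabited. So by lemma \ref{lem:names} we have
  surjections from $V$ onto $\pows(1) = \Omega$ and onto
  $\pows(\pows(V))$. Kuratowski pairing embeds $V \times V$ in the
  latter. Together these give a partial surjection $q$ from $V$ to
  $\Omega \times V$. Put $n(x) = q[M_x]$.

  For a relation $R$ on $V$, let $\Phi(R)$ relate $x$ to $y$ when
  \begin{align*}
    &\forall (\psi, a) \in n(x), \quad
      \psi \vee \exists b\, (R(a, b) \wedge (\psi, b) \in n(y)),
      \text{ and} \\
    &\forall (\psi, b) \in n(y), \quad
      \psi \vee \exists a\, (R(a, b) \wedge (\psi, a) \in n(x)).
  \end{align*}
  The operator $\Phi$ is monotone, so it has a greatest fixed point
  $\sim$. The relations with $R \subseteq \Phi(R)$ include equality and
  are closed under converse and composition, so $\sim$ is an equivalence
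  relation. Let $\pi \colon V \to W$ be the quotient.

  For $S, T \in \pows(\Omega \times W)$, write $S \approx T$ when
  \[
    S \cup (\{\top\} \times W) = T \cup (\{\top\} \times W).
  \]
  Put $\bar n(x) = (1 \times \pi)[n(x)]$. The map
  $\bar n \colon V \to \pows(\Omega \times W)$ is surjective by lemma
  \ref{lem:names}. The equation ${\sim} = \Phi({\sim})$ says that
  $x \sim y$ if and only if $\bar n(x) \approx \bar n(y)$. So
  $\sigma(\bar n(x)) = \pi(x)$ defines a map
  $\sigma \colon \pows(\Omega \times W) \to W$ with
  \begin{equation}
    \label{eq:sigma}
    \sigma(S) = \sigma(T) \iff S \approx T.
  \end{equation}
  Put $\iota(A) = \sigma(\{\bot\} \times A)$. This is injective by
  \eqref{eq:sigma}.

  Say that $S \in \pows(\Omega \times W)$ \emph{represents}
  $(\varphi, u)$ if $\varphi$ holds whenever $S$ is inhabited, and
  $\sigma(S) = u$ whenever $\varphi$ holds. We claim that such an $S$
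  exists. The set $\{ u \mid \varphi \} \subseteq W$ is small, so it is
  $\pi[M_v]$ for some $v$. Let $S$ be the small set
  $\bigcup_{x \in M_v} \bar n(x)$. If $S$ is inhabited, then so is
  $M_v$, and $\varphi$ holds. If $\varphi$ holds, then $M_v$ is
  inhabited and $\sigma(\bar n(x)) = u$ for all $x \in M_v$. These sets
  $\bar n(x)$ are then equivalent to each other, and so to their union.
  Hence $\sigma(S) = u$, proving the claim.

  Any two representatives $S$ and $S'$ are equivalent. Indeed, given
  $z \in S$ we know that $\varphi$ holds, so $\sigma(S) = \sigma(S')$
  and $z \in S' \cup (\{\top\} \times W)$, and symmetrically. By unique
  choice we may therefore define
  \[
    \mix(\varphi, u, w) = \sigma(S \cup \{ (\varphi, w) \}),
    \qquad \text{where $S$ represents $(\varphi, u)$.}
  \]
  If $\varphi$ holds then $S \cup \{(\varphi, w)\} \approx S$, which
  gives (1). For (2), let $S'$ represent $(\varphi, u')$. By
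  \eqref{eq:sigma}, the pair $(\varphi, w)$ lies in $S'$, or in
  $\{\top\} \times W$, or is equal to $(\varphi, w')$. In the first two
  cases $\varphi$ holds, and in the third $w = w'$.
\end{proof}

\begin{lemma}[Realignment]
  \label{lem:realign}
  Let $\lambda \colon A \to W$ be an injection, and let
  $\mu \colon A \to W$ be an injection defined when $\varphi$ holds.
  Then $\lambda'(x) = \mix(\varphi, \mu(x), \lambda(x))$ is an
  injection, and $\lambda' = \mu$ when $\varphi$ holds.
\end{lemma}

\begin{proof}
  The second claim is (1) above. If $\lambda'(x) = \lambda'(y)$, then by
  (2) either $\lambda(x) = \lambda(y)$, or $\varphi$ holds and so
  $\mu(x) = \mu(y)$. In both cases $x = y$.
\end{proof}

Taking $\lambda$ to be the inclusion of a small subset, we see that
$\pows(W)$ satisfies the strictness axiom of \cite{op} for every
proposition $\varphi$.

\section{Universes when All Monomorphisms are Cofibrations}
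\label{sec:cubical}

Let $\square$ be the cube category of \cite{cchm}, the opposite of the
category of finitely generated free De Morgan algebras. We regard it as
an internal category of $\cate$, with objects and morphisms coded by
natural numbers. Let $\catc$ be the topos of presheaves on $\square$,
that is, of \emph{cubical objects} in $\cate$. We use the usual
representable interval, which is connected, and we take all
monomorphisms as cofibrations.

The general conditions hold. In particular, $X \to Y$ factors through
$\pow(X) \times Y$, and power objects are injective. Path types are
identity types, since $r^X$ is a split monomorphism.

\subsection{Fibrations}

We view a map $X \to \Gamma$ as a family $(X_\gamma)$ in the internal
logic of $\catc$, and an \emph{operation} always means a morphism of
$\catc$. We recall the following standard facts from
\cite[Sections 4 and 5]{cchm}, \cite[Section 5]{op} and
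\cite[Section 2]{swan}. None of them involves a universe or the
strictness axiom. Lifting properties and operations are interchangeable
here because $\Omega$ provides a universal lifting problem.
\begin{enumerate}
\item[(F1)] A map $X \to \Gamma$ is a trivial fibration if and only if
  there is an operation extending partial elements of $X_\gamma$ to
  elements.
\item[(F2)] It is a fibration if and only if it has a \emph{composition
  operation} $\kappa$. This takes $p \colon \intv \to \Gamma$,
  $\varphi \in \Omega$, and elements $u(i) \in X_{p(i)}$ defined when
  $\varphi \vee i = 0$. It returns $\kappa(p, \varphi, u) \in X_{p(1)}$,
  equal to $u(1)$ when $\varphi$ holds. The associated \emph{filler}
  \[
    i \mapsto \kappa\bigl(\lambda j.p(i \wedge j),\
      \varphi \vee i = 0,\ \lambda j.u(i \wedge j)\bigr)
  \]
  extends $u$, and equals $\kappa(p, \varphi, u)$ at $i = 1$. The case
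  $\varphi = \bot$ of composition is called \emph{transport}.
\item[(F3)] Fibrations are closed under pullback, composition, dependent
  products, fibrewise coproducts and mapping path spaces. The object
  $\nat$ is fibrant.
\item[(F4)] Hpropositions are stable under pullback, and an hproposition
  with a section is a trivial fibration.
\item[(F5)] A map $f \colon T \to A$ of fibrations over $\Gamma$ is an
  equivalence if and only if it has a fibrewise homotopy inverse. This
  holds if and only if its homotopy fibres
  $\{ (t, q) \mid q \text{ a path from } a \text{ to } f(t) \}$ form a
  trivial fibration over $A$. The projection from $\Equiv(T, A)$ to the
  function type is an hproposition. The two ends of a fibration over
  $\Gamma \times \intv$ are equivalent over $\Gamma$.
\end{enumerate}

As is well known, with this choice of cofibrations path types support
the full $J$ rule.

\begin{proposition}
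  \label{prop:j}
  For every fibration $X \to \Gamma$, the map $X \to P_\Gamma X$ is a
  trivial cofibration.
\end{proposition}

\begin{proof}
  Take a fibration over $P_\Gamma X$ with a section $d$ over $X$. Given
  $q \in P_\Gamma X$, compose along $i \mapsto \lambda j.q(i \wedge j)$,
  where $\varphi$ is ``$q$ is constant'' and $u(i) = d(q(0))$. The
  result is a section that extends $d$.
\end{proof}

We will obtain univalence by the usual route through realignment and
equivalence extension \cite{kl,shulman,sattler}.

\begin{lemma}
  \label{lem:criterion}
  Let $\cls$ be a pullback stable class of fibrations containing
  $\El \colon \tilde U \to U$. Suppose the following hold for every
  monomorphism $\Theta \rightarrowtail \Gamma$.
  \begin{enumerate}
  \item[(R)] For $X \to \Gamma$ in $\cls$, every cartesian square from
    $X|_\Theta \to \Theta$ to $\El$ extends to a cartesian square from
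    $X \to \Gamma$ to $\El$.
  \item[(E)] For $A \to \Gamma$ and $T \to \Theta$ in $\cls$, every
    equivalence $f \colon T \to A|_\Theta$ is, up to isomorphism, the
    restriction of an equivalence $g \colon G \to A$ with $G \to \Gamma$
    in $\cls$.
  \end{enumerate}
  Then $\cls$ is the class of $U$-small maps, $\pi_X$ is a trivial
  fibration and $U$ is fibrant.
\end{lemma}

\begin{proof}
  The first claim follows from (R) with $\Theta = 0$.

  A lifting problem of $m \colon \Theta \rightarrowtail \Gamma$ against
  $\pi_X$ consists of maps $\Gamma \to U$ and $\Theta \to U$,
  classifying $A$ and $T$ say, a map $e \colon A|_\Theta \to T$, and a
  witness that $e$ is an equivalence. Apply (E) to a homotopy inverse
  $f$ of $e$. By (R), the resulting $G$ has a classifying map extending
  that of $T$, in such a way that $g|_\Theta = f$. Let $h$ be a homotopy
  inverse of $g$. Then $h|_\Theta$ and $e$ are both homotopy inverses of
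  $f$, so they are homotopic. The fibrewise exponential
  $G^A \to \Gamma$ is a fibration, so lifting against
  $\delta_0 \mathbin{\hat\times} m$ gives $e' \colon A \to G$ that
  extends $e$ and is homotopic to $h$. Thus $e'$ is an equivalence. By
  (F4) and (F5) the witnesses of this form a trivial fibration over
  $\Gamma$, so the given witness extends. This solves the lifting
  problem.

  For fibrancy, let $\Gamma$ be the object of inputs $(\varphi, u)$ to a
  composition operation for $U \to 1$, and let $\Theta$ be the subobject
  where $\varphi$ holds. The maps $u(0) \colon \Gamma \to U$ and
  $u(1) \colon \Theta \to U$ classify fibrations that are equivalent
  over $\Theta$, by (F5). Lifting against $\pi_X$ extends $u(1)$ to
  $\Gamma$, and this extension is a composition operation.
\end{proof}

\subsection{Labelled fibrations}

Fix an inaccessible object of $\cate$, and take $W$ and $\iota$ from
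theorem \ref{thm:mix}. By lemma \ref{lem:names}, $\pows(W)$ is closed
under small unions. We embed $W \times W$ and $\nat$ in $W$ by
\[
  \langle w, w' \rangle = \iota\{ \iota\{w\}, \iota\{w, w'\} \}, \qquad
  \overline{0} = \iota(\emptyset), \qquad
  \overline{n + 1} = \iota\{\overline{n}\}.
\]
For $f \colon X \to \Gamma$ in $\catc$ and $\gamma \in \Gamma(c)$, write
$X(c, \gamma)$ for the fibre of $f_c$ over $\gamma$.

\begin{definition}
  A \emph{labelling} of $X \to \Gamma$ is a map
  $\lambda \colon \Sigma_c X(c) \to W$ in $\cate$ whose restriction to
  each $X(c, \gamma)$ is injective with small image. No compatibility
  with the restriction maps of $X$ is required. A map is
  \emph{labelled} if it admits a labelling.
\end{definition}

\begin{lemma}
  \label{lem:labelled}
  Monomorphisms and the maps from $\nat$, $\intv$ and $\Omega$ to $1$
  are labelled. Labelled maps are closed under pullback, composition,
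  fibrewise coproducts, fibrewise power objects, dependent products and
  mapping path spaces.
\end{lemma}

\begin{proof}
  A monomorphism has a constant labelling. The elements of $\nat(c)$ and
  $\intv(c)$ are coded by natural numbers, so can be labelled by
  numerals. Labellings pull back. Given labellings $\lambda$ of
  $f \colon X \to Y$ and $\mu$ of $Y \to \Gamma$, label the composite by
  $x \mapsto \langle \mu(f(x)), \lambda(x) \rangle$; the image of a
  fibre is a small union of small sets. For a coproduct, pair the labels
  with $\overline{0}$ or $\overline{1}$.

  Let $\lambda$ label $X \to \Gamma$. An element of the fibrewise power
  object over $(c, \gamma)$ is a subset, closed under restriction, of
  \[
    \{ (g, x) \mid g \colon d \to c,\ x \in X(d, \gamma g) \}.
  \]
  The map $(g, x) \mapsto \langle \overline{g}, \lambda(x) \rangle$ is
  injective on this set and has small image. Label a subset by applying
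  $\iota$ to its image. These labels form a small set by (V1).

  The other cases follow. The object $\Omega$ is $\pow(1)$. A dependent
  product embeds in a fibrewise power object by taking graphs, and
  $P_\Gamma X$ is a fibrewise exponential by $\intv$. Finally, if
  $X \to Y \to \Gamma$ is labelled then so is $X \to Y$, with the same
  labelling.
\end{proof}

\begin{lemma}
  \label{lem:generic}
  There is a labelled fibration $\El \colon \tilde U \to U$ for which
  the class of labelled fibrations satisfies \textup{(R)}.
\end{lemma}

\begin{proof}
  We first apply the construction of Hofmann and Streicher \cite{hs} to
  $\pows(W)$. Let $H(c)$ be the set of presheaves $F$ on $\square/c$
  whose values are small subsets of $W$, and let $\tilde H(c)$ be the
  set of pairs $(F, w)$ with $w \in F(1_c)$. A cartesian square from
  $X \to \Gamma$ to $\tilde H \to H$ gives a labelling, by taking the
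  component $w$. Conversely a labelling $\lambda$ gives a cartesian
  square, sending $\gamma$ to the presheaf
  $(g \colon d \to c) \mapsto \lambda[X(d, \gamma g)]$, with restriction
  maps transferred from $X$. These constructions are mutually inverse
  and commute with pullback.

  We next add composition operations, following \cite{lops}. For
  $X \to \Gamma$, let $\Comp(X) \to \Gamma^\intv$ be the family whose
  fibre over $p$ consists of the functions $\kappa(p, -, -)$ as in (F2).
  It is stable under pullback in $\Gamma$, and its sections are the
  composition operations. The functor $(-)^\intv$ is precomposition with
  an endofunctor of $\square$, so it has a right adjoint $R$. Define $U$
  by the following pullback, whose bottom map is the unit.
  \[
    \xymatrix{ U \ar[r] \ar[d] & R(\Comp(\tilde H)) \ar[d] \\
      H \ar[r] & R(H^\intv) }
  \]
  Let $\El$ be the pullback of $\tilde H \to H$ to $U$. By the
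  adjunction, cartesian squares from $X \to \Gamma$ to $\El$ correspond
  to pairs of a labelling and a composition operation, compatibly with
  pullback. In particular $\El$ is a labelled fibration.

  To prove (R), take such a pair $(\lambda, \kappa)$ for $X$ and a pair
  $(\mu, \kappa_0)$ for $X|_\Theta$. We must extend the second pair to
  $X$. For $x \in X(c, \gamma)$ put
  \[
    \lambda'(x) =
      \mix\bigl(\gamma \in \Theta(c),\ \mu(x),\ \lambda(x)\bigr).
  \]
  Each $X(c, \gamma)$ is small, so by lemma \ref{lem:realign} this is a
  labelling that extends $\mu$.

  We extend $\kappa_0$ as in \cite[Section 6]{op}. Given
  $(p, \varphi, u)$, let $\theta$ be the proposition
  $\forall i,\ p(i) \in \Theta$. Extend $u$ to $u'$ by using the filler
  of $\kappa_0$ when $\theta$ holds, and put
  $\kappa'(p, \varphi, u) = \kappa(p, \varphi \vee \theta, u')$. This is
  $u(1)$ when $\varphi$ holds, and it is $\kappa_0(p, \varphi, u)$ when
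  $\theta$ holds.
\end{proof}

The next proof is the glueing construction of \cite[Section 6]{cchm}.

\begin{lemma}
  \label{lem:glue}
  The class of labelled fibrations satisfies \textup{(E)}.
\end{lemma}

\begin{proof}
  Let $G_\gamma$ consist of pairs $(a, t)$ where $a \in A_\gamma$, and
  $t \in T_\gamma$ is defined when $\gamma \in \Theta$ and then
  satisfies $f(t) = a$. Put $g(a, t) = a$. Over $\Theta$, $g$ is
  isomorphic to $f$. By lemma \ref{lem:labelled}, $G \to \Gamma$ is
  labelled.

  To compose in $G$, take $p$, $\varphi$ and $u(i) = (a(i), t(i))$. Let
  $a'$ be the composite of $a$ in $A$. When $p(1) \in \Theta$, the pair
  of $t(1)$ and the constant path is a partial element, defined on
  $\varphi$, of the homotopy fibre of $f$ over $a'$. Extend it to
  $(t', q)$ using (F5). Now compose in $A_{p(1)}$, starting from $a'$,
  along $q$ when $p(1) \in \Theta$ and along the constant path when
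  $\varphi$ holds. Call the result $a''$. Then
  $(a'', t') \in G_{p(1)}$, and it equals $u(1)$ when $\varphi$ holds.

  To see that $g$ is an equivalence, take a partial element
  $((a', t), q)$, defined on $\varphi$, of its homotopy fibre over
  $a \in A_\gamma$. When $\gamma \in \Theta$, extend $(t, q)$ to an
  element $(t', q')$ of the homotopy fibre of $f$. Fill from $a$, along
  $q'$ when $\gamma \in \Theta$ and along $q$ when $\varphi$ holds, to
  get a path $q''$. Then $((q''(1), t'), q'')$ is the required
  extension.
\end{proof}

\subsection{Propositional truncation}

As in \cite{chm}, we construct truncation by freely adding fillers. The
free algebra that we need is a $W$-type with reductions in the sense of
\cite{swanw}. The general construction given there uses a weak choice
principle, which we can avoid by using tags again.

Work in the internal logic of $\catc$. An \emph{$X$-algebra} is a set
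$Q$ with a function $e$ that assigns to each $x \in X$ and each partial
element $(\varphi, v)$ of $Q$ an element $e(x, \varphi, v)$ of $Q$,
equal to $v$ when $\varphi$ holds.

\begin{lemma}
  \label{lem:initial}
  There is an initial $X$-algebra $(T(X), \ext)$ with
  $T(X) \subseteq \pow(\Omega \times X)$. The map
  $\eta \colon X \to T(X)$ that applies $\ext$ to the empty partial
  element is injective.
\end{lemma}

\begin{proof}
  For a partial element $(\varphi, u)$ of $\pow(\Omega \times X)$, put
  \[
    \ext(x, \varphi, u) = (\{\top\} \times X) \cup \{ (\varphi, x) \}
      \cup \{ z \mid \varphi \wedge z \in u \}.
  \]
  Let $T(X)$ be the least subset closed under $\ext$. All of its
  elements contain $\{\top\} \times X$, so it is an $X$-algebra. By
  asking where $(\varphi, x)$ lies, we see that
  \begin{equation}
    \label{eq:inversion}
    \ext(x, \varphi, u) = \ext(x', \varphi', u') \implies
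    \varphi \vee \varphi' \vee (\varphi = \varphi' \wedge x = x').
  \end{equation}
  In particular $\eta$ is injective.

  Let $(Q, e)$ be an $X$-algebra. By minimality there is at most one
  homomorphism $T(X) \to Q$. Let $R$ be the least subalgebra of
  $T(X) \times Q$. It projects onto $T(X)$, so it is enough to show that
  $R$ is single valued. For this we show that
  \[
    R' = \{ (t, y) \in R \mid
      \forall y',\ (t, y') \in R \to y' = y \}
  \]
  is a subalgebra. Let $t = \ext(x, \varphi, u)$ and
  $y = e(x, \varphi, v)$, where $(u, v) \in R'$ when $\varphi$ holds.
  Note that if $\varphi$ holds then $(t, y) = (u, v) \in R'$.

  We prove by induction on $(t', y') \in R$ that $t' = t$ implies
  $y' = y$. So let $t' = \ext(x', \varphi', u')$ and
  $y' = e(x', \varphi', v')$, where $(u', v')$ lies in $R$ and satisfies
  the claim when $\varphi'$ holds. Assume $t' = t$, and consider the
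  cases in \eqref{eq:inversion}. If $\varphi$ holds, then $y' = y$
  because $(t, y) \in R'$. If $\varphi'$ holds, then
  $(t', y') = (u', v')$ and the induction hypothesis applies. Finally
  suppose $\varphi = \varphi'$ and $x = x'$. When $\varphi$ holds, the
  first case gives $v = y = y' = v'$. So the partial elements
  $(\varphi, v)$ and $(\varphi', v')$ are equal, and hence $y = y'$.
\end{proof}

\begin{lemma}
  \label{lem:trunc}
  Let $X \to \Gamma$ be a labelled fibration, and put
  $\|X\|_\gamma = T(X_\gamma)$. Then $\|X\| \to \Gamma$ is a labelled
  hproposition, and $\eta \colon X \to \|X\|$ has the left lifting
  property against all hpropositions.
\end{lemma}

\begin{proof}
  The map is labelled by lemma \ref{lem:labelled}.

  Given a partial element $(\varphi, u)$ of $T(X_\gamma)$, the set of
  its extensions is an $X_\gamma$-algebra under
  $e(x, \psi, v) = \ext(x, \psi \vee \varphi, v \cup u)$. By initiality
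  it receives a map from $T(X_\gamma)$. So we have an operation
  $\ext^*(t, \varphi, u)$ that extends $(\varphi, u)$ given any
  $t \in T(X_\gamma)$.

  For a path $p$ in $\Gamma$, transport $X_{p(0)} \to X_{p(1)}$ makes
  $T(X_{p(1)})$ an $X_{p(0)}$-algebra. This gives a map
  $\tau \colon T(X_{p(0)}) \to T(X_{p(1)})$, and
  $\ext^*(\tau(u(0)), \varphi, u(1))$ is a composition operation. Next,
  take $t_0, t_1 \in T(X_\gamma)$ and a path between them defined on
  $\varphi$. For each $i$ these data give a partial element defined on
  $\varphi \vee i = 0 \vee i = 1$, and $\ext^*(t_0, -, -)$ extends it.
  So $\|X\| \to \Gamma$ is an hproposition.

  For the lifting property it is enough, by (F4), to consider an
  hproposition $Q \to \|X\|$ with a section $s$ over $X$. The projection
  $Q \times_{\|X\|} Q \to Q$ is an hproposition with a section, and so a
  trivial fibration. Thus there is an operation
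  $\varepsilon(y, \varphi, v)$ that extends a partial element of $Q_t$
  given any $y \in Q_t$. For $x \in X_\gamma$ and $t \in T(X_\gamma)$,
  transporting $s(x)$ along the path from $\eta(x)$ to $t$ constructed
  above gives $s(x, t) \in Q_t$. Make
  $\Sigma_{t \in T(X_\gamma)} Q_t$ an $X_\gamma$-algebra by
  \[
    e(x, \varphi, (u, v)) =
      \bigl(t,\ \varepsilon(s(x, t), \varphi, v)\bigr),
    \qquad \text{where } t = \ext(x, \varphi, u).
  \]
  The first projection is a homomorphism, so by initiality
  $Q \to \|X\|$ has a section. It is therefore a trivial fibration.
  Since $\eta$ is a monomorphism, $s$ extends along it.
\end{proof}

\section{The Examples}

Let $\inacc$ state that every set belongs to an inaccessible set. As in
\cite{swan}, inaccessible sets are required to contain all subsets of
their elements. The other properties that we use are that they are
transitive, contain $\omega$, are closed under unions and exponentials,
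and satisfy collection for arbitrary relations.

\begin{theorem}
  \label{thm:models}
  Let $\cate$ be a topos with a natural number object and an
  inaccessible object. Then the category of cubical objects in $\cate$,
  with all monomorphisms as cofibrations, satisfies all of the
  following.
  \begin{enumerate}
  \item The general conditions hold and the interval is connected.
  \item There is a univalent universe that contains $\nat$ and is closed
    under propositional truncation.
  \item Path types are identity types. Moreover $X \to P_\Gamma X$ is a
    trivial cofibration for every fibration $X \to \Gamma$.
  \end{enumerate}
  In $\mathbf{ZFC}$, this applies to $\rt(\pca)$ whenever there is a
  strongly inaccessible cardinal above $|\pca|$. In $\izf + \inacc$ it
  applies to the category of sets, and there every fibration is
  $U$-small for some universe $U$ as in \textup{(2)}.
\end{theorem}

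\begin{proof}
  We saw (1) and (3) at the start of section \ref{sec:cubical} and in
  proposition \ref{prop:j}. By lemmas \ref{lem:generic} and
  \ref{lem:glue}, lemma \ref{lem:criterion} applies to the class of
  labelled fibrations. This class contains $\nat \to 1$ and has the
  closure properties required of a universe, by (F3) and lemma
  \ref{lem:labelled}. It is closed under truncation by lemma
  \ref{lem:trunc}. This proves (2).

  The case of $\rt(\pca)$ is lemma \ref{lem:rtinacc}. In
  $\izf + \inacc$, given a fibration $X \to \Gamma$, take an
  inaccessible set $V$ that has $\Omega$ and $\Sigma_c X(c)$ as
  elements. Putting $M_v = v$ makes it an inaccessible object, where
  (V1) holds because $\pow(v) \cong \Omega^v$. Define
  $\lambda \colon V \to W$ by $\in$-recursion, as
  $\lambda(v) = \iota\{ \lambda(a) \mid a \in v \}$. It is injective by
  $\in$-induction and extensionality, so it restricts to a labelling of
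  $X \to \Gamma$.
\end{proof}

So theorem \ref{thm:assemblies} becomes false if assemblies are replaced
by the realizability topos, even with all the hypotheses of
\cite[Theorem 5.3]{swan} restored. There is no conflict with
\cite[Theorems 5.4 and 5.6]{swan}. Those concern the Hofmann-Streicher
construction on an inaccessible set or on a McCarty universe, whereas we
applied it to $\pows(W)$.

Finally we show that the conclusion of theorem \ref{thm:wlem} cannot be
improved.

\begin{theorem}
  \label{thm:exact}
  For a topos $\cate$ with a natural number object, the following are
  equivalent.
  \begin{enumerate}
  \item $\cate$ satisfies $\wlem$.
  \item There is a presheaf model over $\cate$ that has a pointwise
    $\neg\neg$-separated univalent universe and in which path types are
    identity types.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem \ref{thm:wlem} shows that (2) implies (1). For the converse we
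  use cubical objects as above, with a universe of finite sets.

  Call $X \to \Gamma$ a \emph{covering} if all the restriction maps
  $X(c, \gamma) \to X(d, \gamma g)$ are bijections. A \emph{numbering}
  of a covering assigns to each vertex $\gamma \in \Gamma(1)$ a
  bijection from $X(1, \gamma)$ to some $[n] = \{0, \ldots, n - 1\}$.
  Let $\cls$ be the class of coverings that admit a numbering. It is
  stable under pullback.

  For a covering, both endpoint maps
  $X^\intv \to X \times_\Gamma \Gamma^\intv$ are isomorphisms, because
  their components are given by restriction along a face map. So
  coverings are fibrations, and $P_\Gamma X \cong X$. It follows that
  equivalences between coverings are isomorphisms, and so (E) holds with
  $G = A$.

  The pullback of a covering to a representable is a coproduct of copies
  of that representable. Hence dependent products of coverings are
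  computed fibrewise, as are composites, coproducts and diagonals. The
  sets $[n]$ are closed under finite sums, finite products and decidable
  subsets, up to the lexicographic bijections. So $\cls$ has the closure
  properties required of a universe.

  Let $U(c)$ be the set of functors from the codiscrete groupoid on the
  finite set of vertices of $c$ to the groupoid of the sets $[n]$ and
  bijections. An element of $\tilde U(c)$ is such a functor together
  with a compatible choice of one element at each vertex. Then
  $\tilde U \to U$ lies in $\cls$. A numbering of a covering sends
  $\gamma \in \Gamma(c)$ to the functor obtained by comparing the fibres
  over its vertices through $X(c, \gamma)$. This identifies numberings
  with cartesian squares to $\tilde U \to U$. Each $U(c)$ has decidable
  equality, so is $\neg\neg$-separated.

  It remains to check (R). Let $\lambda$ be a numbering of $X$ and $\mu$
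  a numbering of $X|_\Theta$, and let $\gamma$ be a vertex whose fibre
  has size $n$. Using $\wlem$ we can decide, for each permutation $s$ of
  $[n]$, whether
  \[
    \neg\neg\bigl(\gamma \in \Theta(1) \wedge
      \mu_\gamma = s \circ \lambda_\gamma\bigr).
  \]
  Let $s_\gamma$ be the first permutation for which this holds, or the
  identity if there is none. Permutations have decidable equality, so
  $s_\gamma \circ \lambda_\gamma = \mu_\gamma$ whenever
  $\gamma \in \Theta(1)$. We have extended $\mu$ to a numbering of $X$,
  and lemma \ref{lem:criterion} completes the proof.
\end{proof}

\section{Conclusion}

\subsection{Towards a Predicative Model}

Theorem \ref{thm:models} shows that univalence, together with the
assumption that path types are identity types, does not force any
logical principle on the base beyond those provable in $\izf + \inacc$.
The construction is impredicative, however. It uses $\Omega$ both as the
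set of tags and as the classifier of cofibrations. We do not know
whether there is a version over $\mathbf{CZF}$.

\subsection{Towards a Type Theory where Path Types are Identity Types}

Swan's concluding hypothesis in \cite{swan} is that no type theory
combines path types as identity types, univalence with higher inductive
types, and good computational behaviour such as decidable type checking.
We have not settled this. Our model over the effective topos has
computational content, in that all its maps $\nat \to \nat$ are
computable, but its cofibrations are undecidable. On the other hand,
theorem \ref{thm:assemblies} shows that a model of such a theory in
presheaf assemblies, over any non trivial pca, would have to give up one
of the general conditions.

\end{document}
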